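# Kondo Temperature and Ground State of a Large-Spin Fermi Gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the s-d exchange model for a spin-$S$ impurity in a Fermi gas of spin $j$, with $j,S\ge1$, at weak antiferromagnetic coupling $g$. This model is usually identified with a multichannel Kondo model, for which $\ln(D/T_K)=1/g+O(|\ln g|)$. We show that the identification fails for contact exchange in a finite band. Multipolar exchange is generated and becomes comparable to the dipolar exchange while all couplings are still small. As a result $\ln(D/T_K)=1/g-Cg^{-L^2/(L^2+L-1)}+\cdots$, where $L=\min(2j,2S)$ and $C>0$ for a generic band. For $j=S=3/2$ the exponent is $9/11$, and we obtain $C$ and the weak-coupling crossover of the resistivity in closed form. The ground state is a singlet with emergent SU(4) symmetry when the band asymmetry exceeds $1/\sqrt{27}$. For a symmetric band it is not a fully screened Fermi liquid. We also show that the fixed point predicted by the multichannel mapping is a coexistence point of two non-Fermi liquids.

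## I. Introduction

A magnetic impurity coupled antiferromagnetically to a Fermi sea scatters more strongly as the temperature falls [1,2]. Its low-temperature behavior is set by the Kondo temperature $T_K$. For dimensionless exchange $g$ and bandwidth $D$, scaling theory [2,3] gives $T_K\sim Dg^{\kappa}e^{-1/g}$.

Ultracold atoms make it possible to pose this problem for fermions of large spin [4]. Xu, Sun and Gu [5] considered a spin-3/2 impurity in a spin-3/2 gas. They computed the first logarithm in the resistivity. From a Yosida trial state they inferred a singlet ground state with binding energy $De^{-4/(15g)}$, in our notation.

The main nonperturbative result for such models is due to Sengupta and Kim [6] and to Fabrizio and Zaránd [7]. They mapped spin-$j$ fermions onto $k=2j(j+1)(2j+1)/3$ channels of spin 1/2, which implies $\kappa=k/2$ and overscreening. The mapping was confirmed numerically for $j=3/2$, $S=1/2$ [8]. Sengupta and Kim noticed that a symmetry-allowed relevant operator exists for larger impurity spin, and left its effect open.

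Models with independent multipolar couplings have also been studied [9–12], and flows to an enlarged SU($N$) symmetry are known [13]. For $j=S=3/2$, Hattori [11] solved an SO(5) fixed point. His note 27 records a puzzle: in Koga's numerical renormalization group calculation without octupolar exchange [9], the impurity appears to be absorbed as if it had spin 1/2, with even and odd iterations interchanged. Hattori suggested that a first-order line might separate the two fixed points.

In this paper we compute the multipolar couplings that the s-d model generates by itself and follow their flow. They add a fractional power of $g$ to the exponent of $T_K$, so the multichannel formula is too small by more than any power of $g$. For spin 3/2 we sum the leading logarithms of the resistivity, find a threshold for the flow to the SU(4) singlet, and explain the puzzle in Ref. [11].

Section II derives the bare couplings and the scaling equations. Section III gives the Kondo temperature, the resistivity and the ground state. We use perturbative renormalization where the running couplings are small, and boundary conformal field theory at the fixed points. One identification, marked in Sec. III C, rests on published numerical work.

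## II. Model and Method

### A. The Kondo Hamiltonian of a large-spin Fermi gas

We consider

$$
H=\sum_{k\mu}\varepsilon_k c^\dagger_{k\mu}c_{k\mu}+\frac{J}{N}\sum_{kk'\mu\mu'}\mathbf S\cdot\mathbf s_{\mu\mu'}\,c^\dagger_{k\mu}c_{k'\mu'},\qquad g=\rho J. \tag{1}
$$

Here $\mathbf s$ are the spin-$j$ matrices, and our $J$ is $-2$ times that of Ref. [5]. The density of states per spin component is smooth at the Fermi level, where it equals $\rho>0$. All limits are $g\to0^+$ at fixed band unless stated otherwise.

The band enters our results through one number, its asymmetry $\gamma$, defined by

$$
G=\frac1N\sum_k\frac{1}{i0-\varepsilon_k}=\pi\rho(\gamma-i). \tag{2}
$$

A flat band on $[-D_-,D_+]$ has $\gamma=\pi^{-1}\ln(D_-/D_+)$.

Let $P_n$ be the rank-$n$ part of $(\mathbf S\cdot\mathbf s)^n$. It is the scalar product of a rank-$n$ impurity tensor and a rank-$n$ fermion tensor. The most general rotation-invariant marginal exchange is

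$$
W=\sum_{n=1}^{L}\lambda_nP_n\equiv\sum_\alpha A_\alpha\otimes B_\alpha,\qquad L=\min(2j,2S)\ge2 .
$$

At low energy, Eq. (1) is therefore equivalent to chiral fermions of velocity $v$ with the interaction $2\pi v\sum_\alpha A_\alpha\,\psi^\dagger B_\alpha\psi$. We regularize this theory by smearing the currents $\psi^\dagger B\psi$ over a length $v/D$, which preserves their algebra. Potential scattering involves only the charge current. It decouples and gives a phase shift $O(g^2)$.

The mapping of Refs. [6,7] describes the line $\lambda_2=\dots=\lambda_L=0$ of this regularized theory. We now show that Eq. (1) lies slightly off that line.

### B. Scattering amplitude

The couplings $\lambda_n(D)$ follow from equating the low-energy scattering amplitudes of the two theories order by order in $g$.

At order $g^n$, the amplitude of Eq. (1) contains $n$ impurity spin operators, so its rank is at most $n$. Induction on the order gives $\lambda_n(D)=O(g^n)$. Reordering impurity operators produces commutators, which lower the rank. Hence, in both theories, the rank-$n$ term of order $g^n$ can be computed with $\mathbf S$ treated as a static commuting vector.

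For a static spin both problems are one-body problems. Their scattering matrices are

$$
\frac{1-J\,\mathbf S\cdot\mathbf s\,G^*}{1-J\,\mathbf S\cdot\mathbf s\,G}\qquad\text{and}\qquad e^{-2\pi iW}.
$$

Equating the logarithms and keeping the highest rank at each order gives

$$
\lambda_n(D)=\frac{\pi^{n-1}}{n}\,\mathrm{Im}(\gamma+i)^n\,g^n+O(g^{n+1}). \tag{3}
$$

In particular, even a symmetric band has $\lambda_3(D)\simeq-\pi^2g^3/3$.

### C. Scaling equations

Write $\ell=\ln(D/T)$ and $d\lambda_n/d\ell=\beta_n$. The standard scaling equation for a general exchange matrix [3,14] is

$$
\frac{dW}{d\ell}=-\frac12\sum_{\alpha\beta}[A_\alpha,A_\beta]\otimes[B_\alpha,B_\beta]-\frac12\sum_{\alpha\beta}\mathrm{Tr}(B_\alpha B_\beta)\,[A_\alpha,[A_\beta,W]]+\cdots. \tag{4}
$$

We will use only scheme-independent parts of the cubic term. Three properties of $\beta_n$ are needed.

**(1) Selection rule.** Give $\lambda_a$ the weight $a-1$. Then, to all orders, every monomial in $\beta_n$ has weight at least $n-1$.

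Indeed, the singular part of a product of two currents contains only $\mathrm{Tr}(BB')$ and the current with matrix $[B,B']$. A marginal counterterm is a single current. Its matrix is therefore a nested commutator of some of the vertex matrices, multiplied by traces of the others. The commutator of ranks $a$ and $b$ has rank at most $a+b-1$, because the highest components $(s^+)^a$ and $(s^+)^b$ commute. Iterating this bound gives the rule.

**(2) Positivity of $\beta_1$.** Take the trace of Eq. (4) against $P_1$. The factor $\mathrm{Tr}(S^c[A_\alpha,A_\beta])=\mathrm{Tr}([S^c,A_\alpha]A_\beta)$ vanishes between different ranks. Within rank $n$ it is proportional to the spin-$n$ generator, and the same holds for the fermion factor. Therefore

$$
\beta_1=\sum_{n=1}^L\frac{n(n+1)}2\,\frac{\mathrm{Tr}P_n^2}{\mathrm{Tr}P_1^2}\,\lambda_n^2+O(\lambda^3). \tag{5}
$$

**(3) Terms of lowest weight.** The rank-$(a+b-1)$ part of a commutator is $i$ times the Poisson bracket, with the Casimirs set to zero. Represent $W$ by $F(u)=\sum_n\lambda_nu^n$, where $u=\mathbf S\cdot\mathbf s$, and put

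$$
M_{il}=\frac{\partial^2F}{\partial S_i\,\partial s_l}=F'\delta_{il}+F''s_iS_l .
$$

The quadratic term of Eq. (4) becomes

$$
\tfrac12\epsilon_{ijk}\epsilon_{lmn}M_{il}M_{jm}S_ks_n=uF'^2+u^2F'F''.
$$

The quadratic terms of weight exactly $n-1$ in $\beta_n$ are thus

$$
\frac{n+1}{2}\sum_{a+b=n+1}ab\,\lambda_a\lambda_b, \tag{6}
$$

where the sum runs over ordered pairs with $a,b\ge1$.

## III. Results and discussions

### A. Kondo temperature

Set $\lambda=\lambda_1$, $t=\ln[\lambda/\lambda(D)]$, and $w_n=n\lambda_n/\lambda$ for $2\le n\le L$. Then

$$
\frac{dw_n}{dt}=\frac{n\beta_n}{\beta_1}-w_n,\qquad \beta_1=\lambda^2[1+\Phi(w)+O(\lambda)],
$$

where $\Phi$ is a positive definite quadratic form by Eq. (5). The ratios $\beta_n/\beta_1$ are bounded at weak coupling, so $w$ stays bounded there.

Keeping only the terms in Eq. (6) gives the triangular system

$$
\frac{dw_n}{dt}=e_nw_n+Q_n(w),\qquad e_n=n^2+n-1,\qquad Q_n=\frac{n(n+1)}2\sum_{\substack{a+b=n+1\\ a,b\ge2}}w_aw_b. \tag{7}
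$$

By Eq. (3), the initial values are $w_n(0)=(\pi g)^{n-1}[\mathrm{Im}(\gamma+i)^n+O(g)]$.

Let $\hat w$ solve Eq. (7) with $\hat w_n(0)=\mathrm{Im}(\gamma+i)^n$. Since $e_{a+b-1}-e_a-e_b=2(a-1)(b-1)-1>0$ for $a,b\ge2$, the amplitudes

$$
\mathcal A_n(\gamma)=\lim_{t\to\infty}e^{-e_nt}\hat w_n(t)=\hat w_n(0)+\int_0^\infty e^{-e_nt}Q_n(\hat w)\,dt
$$

exist. The first two are

$$
\mathcal A_2=2\gamma,\qquad \mathcal A_3=(3\gamma^2-1)+6(2\gamma)^2=27\gamma^2-1. \tag{8}
$$

By induction, $\mathcal A_n$ is a polynomial of weight $n-1$ in the initial values, with positive coefficients. It therefore has degree exactly $n-1$ in $\gamma$, and at most $n-1$ zeros. For $\gamma=0$ and odd $n$, all its nonzero monomials have the sign $(-1)^{(n-1)/2}$, so $\mathcal A_n(0)\ne0$. From now on we assume $\mathcal A_L(\gamma)\neq0$.

To control the omitted terms, define

$$
r=\frac{e_L}{L-1},\qquad \epsilon=\pi g\,e^{rt},\qquad z_n=\frac{w_n}{\epsilon^{\,n-1}} .
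$$

For bounded $z$, the selection rule puts the full flow in the form

$$
\frac{dz_n}{dt}=-\kappa_nz_n+Q_n(z)+O(\epsilon+\lambda),\qquad \kappa_n=(n-1)r-e_n. \tag{9}
$$

Because $\lambda=O(\epsilon)$, the rule is needed only through order $L+1$ of perturbation theory. The ratio $e_n/(n-1)=n+2+1/(n-1)$ increases with $n$. Hence $\kappa_n>0$ for $n<L$, while $\kappa_L=0$.

Now integrate Eq. (9) successively for $n=2,\dots,L$. Each $Q_n$ involves only lower indices, and $\int_0^t(\epsilon+\lambda)\,dt'\le\epsilon+\lambda$. Thus $z_n$ differs from $e^{-(n-1)rt}\hat w_n$ by $O(\epsilon+\lambda)$. This estimate also keeps $z$ bounded while $\epsilon$ and $\lambda$ are below a small constant. For some $\delta>0$ we obtain

$$
z_n=\mathcal A_L\,\delta_{nL}+O(e^{-\delta t}+\epsilon+\lambda).
$$

The highest multipole therefore dominates the departure from the dipolar line, although it appears at the highest order in $g$. It grows as $w_L\simeq\pm(\lambda/\lambda_*)^{e_L}$, where $\pm$ is the sign of $\mathcal A_L$ and

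$$
\lambda_*=\left(\pi^{L-1}|\mathcal A_L|\right)^{-1/e_L}g^{L^2/e_L}. \tag{10}
$$

Since $\lambda_*\to0$, this crossover takes place entirely at weak coupling.

Put $\tau=\ln(\lambda/\lambda_*)$. As $g\to0$ at fixed $\tau$, the higher-loop terms vanish. Any limit of $w(\tau)$ then solves the one-loop equations, with $z_n=\mathcal A_L\delta_{nL}+O(\epsilon)$ as $\tau\to-\infty$.

There is only one such solution. Integrating the one-loop form of Eq. (9) from $-\infty$ shows that the difference of two solutions obeys $\sup|\Delta z|\le O(\epsilon)\sup|\Delta z|$, so it vanishes. Hence $w(\tau)$ converges to a trajectory $w^\pm(\tau)$ that depends only on $j$, $S$ and the sign.

Define $T_K$ as the temperature at which $\lambda$ reaches a small fixed value $\lambda_c$. Another choice of $\lambda_c$ changes $T_K$ by a bounded factor. Integrating $d\ell=d\lambda/\beta_1$ gives

$$
\ln\frac{D}{T_K}=\frac1g-\int_{\lambda(D)}^{\lambda_c}\frac{d\lambda}{\lambda^2}\,\frac{\Phi}{1+\Phi}+O(|\ln g|).
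$$

For $\tau<0$ we have $\Phi=O(e^{2r\tau})$ uniformly in $g$, and $r\ge5$. Dominated convergence now yields

$$
\boxed{\ \ln\frac{D}{T_K}=\frac1g-[C_\pm+o(1)]\left(\pi^{L-1}|\mathcal A_L(\gamma)|\right)^{\frac1{L^2+L-1}}\,g^{-\frac{L^2}{L^2+L-1}}\ } \tag{11}
$$

with the finite, positive constants

$$
C_\pm=\int_{-\infty}^{\infty}d\tau\,e^{-\tau}\,\frac{\Phi(w^\pm)}{1+\Phi(w^\pm)} .
$$

For $j=S=3/2$, $5/2$ and $9/2$ the exponent is $9/11$, $25/29$ and $81/89$, respectively. The new term is absent if either spin is 1/2, because no higher multipole exists. This is consistent with the numerical test of the mapping in Ref. [8].

### B. Impurity resistivity

We now take $j=S=3/2$. Let $X_n=\sum_mT^{nm}\otimes T^{nm}$, where the $T^{nm}$ are orthogonal Hermitian rank-$n$ tensors with $\mathrm{Tr}(T^{nm})^2=5$. Comparing the components $(S^+)^n\otimes(s^-)^n$ gives $P_1=X_1$, $P_2=\frac65X_2$ and $P_3=\frac9{10}X_3$.

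Write $W=dX_1+qX_2+oX_3$, so that $d=\lambda$, and let a dot denote the derivative with respect to $\ell$. The one-loop equations are

$$
\dot d=d^2+5q^2+14o^2,\qquad \dot q=q(6d+14o),\qquad \dot o=12do+5q^2+3o^2. \tag{12}
$$

To check them, note that particle-hole conjugation reverses only $q$, so $\dot q$ is odd in $q$ while $\dot d$ and $\dot o$ are even. Equations (5) and (6) give all coefficients except those of $qo$ in $\dot q$ and $o^2$ in $\dot o$. These two follow because symmetry preserves the SO(5) ray $d=o$, $q=0$ and the SU(4) ray $d=q=o$.

By the uniqueness shown above, the limiting trajectories have $q=0$ and start as $o/d\simeq\pm\frac3{10}(d/\lambda_*)^{11}$. They can be written with a parameter $0<p<1$:

$$
d=\bar\lambda\,\frac{p^{1/11}(1-cp)}{(1-p)^{b}},\qquad
o=\pm\frac{11}{25}\,\bar\lambda\,\frac{p^{12/11}}{(1-p)^{b}},\qquad
\dot p=11\bar\lambda\,p^{12/11}(1-p)^{1-b}. \tag{13}
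$$

Here

$$
\bar\lambda=\left(\frac{15\pi^2}{22}\,|27\gamma^2-1|\right)^{-1/11}g^{9/11},\qquad
(b,c)=\begin{cases}\left(\frac35,\frac{14}{25}\right),&27\gamma^2>1\ \ (\text{upper sign}),\\[4pt]
\left(\frac{27}{55},\frac{11}{25}\right),&27\gamma^2<1\ \ (\text{lower sign}).\end{cases}
$$

Substitution in Eq. (12) verifies this solution. As $p\to1$, the ratio $o/d$ tends to $1$ for the upper sign and to $-11/14$ for the lower sign.

Let $R_U$ be the resistivity when all four components have phase shift $\pi/2$. The golden rule with running couplings gives

$$
\frac{R}{R_U}=\frac{\pi^2}{16}\mathrm{Tr}\,W^2=\frac{25\pi^2}{16}(3d^2+5q^2+7o^2),
$$

with relative error $O(d)$. Inserting Eq. (13), we obtain

$$
\boxed{\begin{aligned}
\frac{R}{R_U}&=\frac{25\pi^2}{16}\,\bar\lambda^2\,\frac{p^{2/11}}{(1-p)^{2b}}\left[3(1-cp)^2+\frac{847}{625}p^2\right],\\
\ln\frac{T}{T_K}&=\frac1{11\bar\lambda}\int_p^1u^{-12/11}(1-u)^{b-1}\,du .
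\end{aligned}} \tag{14}
$$

The relative errors vanish as $g\to0$ at fixed $p$.

In the multichannel description, $(R/R_U)\ln^2(T/T_K)$ equals $75\pi^2/16$ throughout the weak-coupling regime. Equation (14) gives that value only as $p\to0$. As $p\to1$ the product tends to $5\pi^2/72$ for the upper sign and to $1435\pi^2/11664$ for the lower sign.

Equation (14) also fixes the constant in Eq. (11). As $p\to0$, the Beta integral gives

$$
\frac1{11}\int_p^1u^{-12/11}(1-u)^{b-1}du=p^{-1/11}-K+o(1),\qquad K=\frac{\Gamma(10/11)\,\Gamma(b)}{\Gamma(b-1/11)}.
$$

In the same limit $p^{-1/11}=\bar\lambda/d+o(1)$, so $C_\pm/\lambda_*=K/\bar\lambda$. Hence

$$
\boxed{\ \ln\frac D{T_K}=\frac1g-[K+o(1)]\left(\frac{15\pi^2}{22}|27\gamma^2-1|\right)^{1/11}g^{-9/11}\ } \tag{15}
$$

with $K\approx0.908$ for $27\gamma^2>1$ and $K\approx0.864$ for $27\gamma^2<1$.

For a particle-hole symmetric band, $q=0$ exactly, and we can also find the power-law prefactor. The operator $\sum[T,[T,\,\cdot\,]]$ equals $n(n+1)$ on rank $n$ when summed over the dipoles. It equals 30 on dipoles and octupoles when summed over all ten SO(5) generators. The cubic term of Eq. (4) therefore adds $-5d(d^2+14o^2)$ to $\dot d$ and $-5o(6d^2+9o^2)$ to $\dot o$.

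Before the crossover, higher loops change $o/d$ by a relative amount $O(d)$. They add $5\ln(\bar\lambda/g)+O(1)$ to $\ln(D/T_K)$.

After the crossover, use the coordinate $m=(6d-11o)/205$ along the final ray $(d,o)=m(14,-11)$. It obeys

$$
\dot m=135m^2-30\left(\frac{11d+14o}{205}\right)^2-\frac{432825}{41}m^3+\cdots,
$$

with the cubic term evaluated on the ray. Departures from the ray enter the one-loop term only quadratically, so this cubic coefficient is scheme independent.

The ratio $o/d+11/14$ decays as $(\bar\lambda/d)^{55/27}$ at one loop and receives corrections $O(d)$. These corrections, and the omitted terms, change $\int dm/\dot m$ by $O(1)$. The cubic term adds $\frac{432825}{41\cdot135^2}\ln(1/\bar\lambda)=\frac{5771}{9963}\ln(1/\bar\lambda)$. Up to a bounded factor, therefore,

$$
T_K\sim D\,g^{\eta}\exp\left[-\frac1g+\frac{C_0}{g^{9/11}}\right], \tag{16}
$$

where

$$
C_0=\left(\frac{15\pi^2}{22}\right)^{1/11}\frac{\Gamma(\frac{10}{11})\Gamma(\frac{27}{55})}{\Gamma(\frac25)}\approx1.027,\qquad \eta=\frac{10}{11}+\frac9{11}\cdot\frac{5771}{9963}\approx1.383 .
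$$

The new term in the exponent is smaller than $1/g$ only by a factor of order $g^{2/11}$. At $g=0.05$, the two terms are $-20$ and $+11.9$.

### C. Ground state

Put $x=o/d$, $y=q/d$ and $h=1+5y^2+14x^2$. Equation (12) becomes

$$
\frac{dx}{dt}=\frac{(1-x)[x(11+14x)+5y^2]}{h},\qquad
\frac{dy}{dt}=\frac{y\,[5+14x-14x^2-5y^2]}{h}. \tag{17}
$$

Initially $y\simeq6\pi\gamma g/5$, and it grows as $d^5$. For $\gamma\ne0$, it is thus of order $g^{1/11}$ when $d\sim\bar\lambda$. The lines $y=0$ and $x=1$ are preserved to all orders by symmetry. Higher loops change the growth rates of $y$ and $1-x$ only by $O(d)$.

**(1) The case $27\gamma^2>1$.** The flow first approaches $(x,y)=(1,0)$. There $y$ grows as $d^{1/3}$, and it becomes of order one at $d\sim g^{6/11}$. This is still weak coupling, so Eq. (17) remains valid. It carries the flow to the stable point $(1,\operatorname{sgn}\gamma)$.

At that point $W$ is the SU(4) Coqblin–Schrieffer exchange or its particle-hole conjugate. Its ground state is known to be a stable Fermi-liquid singlet with phase shifts $\pm\pi/4$ modulo $\pi$ [2,15]. Thus $R(0)\to R_U/2$. For a flat band this case occurs when $|\ln(D_+/D_-)|>\pi/\sqrt{27}$, that is, at filling below about $0.353$ or above about $0.647$. The singlet of Ref. [5] is correct here, but its energy scale is given by Eq. (15).

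**(2) The case $27\gamma^2<1$.** The flow approaches $(-11/14,0)$, where $y$ decays as $d^{-41/27}$. Particle-hole symmetry is thus restored, and the impurity couples only to the SO(5) currents. We can list the possible endpoints of such a flow.

The free fermions factorize into an isospin theory SU(2)$_2$ and a spin theory SO(5)$_1$ [11]. Let $[f]$ be the spin-$f$ tower of SU(2)$_{10}$, with lowest dimension $f(f+1)/12$. The three SO(5)$_1$ towers are $[0]+[3]$, $[2]+[5]$ and $[\frac32]+[\frac72]$. The spin theory is therefore the $E_6$ modular invariant of SU(2)$_{10}$.

A rotation-invariant fixed point conserves the spin current. Behrend, Pearce, Petkova and Zuber [16] classified the corresponding boundary conditions as follows.

- The elementary boundary conditions are the six vertices of the $E_6$ diagram. We label them as a chain 1–2–3–4–5, with vertex 6 attached to vertex 3.
- Fusion with spin $f$ acts by a matrix $N_f$. Here $N_0=1$, $N_{1/2}$ is the adjacency matrix, and $N_{f+1/2}=N_{1/2}N_f-N_{f-1/2}$.
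- The spectrum between boundaries $a$ and $a'$ is $Z_{aa'}=\sum_f(N_f)_{aa'}[f]$.

The recursion gives $Z_{11}=[0]+[3]$, $Z_{15}=[2]+[5]$ and $Z_{16}=[\frac32]+[\frac72]$. So vertex 1 is the free gas, vertex 5 is the free gas with phase shift $\pi/2$, and vertex 6 is Hattori's fixed point.

The residual entropy at vertex $a$ is $\ln u_a$, and the single-particle scattering matrix is $v_a/u_a$ [16,17]. Here $u$ and $v$ are the adjacency eigenvectors belonging to spins 0 and 3/2, with eigenvalues $2\cos\frac{\pi}{12}$ and 1:

$$
u=\left(1,\ 2\cos\tfrac\pi{12},\ 1+\sqrt3,\ 2\cos\tfrac\pi{12},\ 1,\ \sqrt2\right),\qquad v=(1,1,0,-1,-1,0).
$$

The zero-temperature resistivity is $R(0)/R_U=(1-v_a/u_a)/2$.

The exchange acts within the product of the SO(5) vacuum tower and the impurity space. This product contains only half-integer spins, whereas $Z_{11}$, $Z_{13}$ and $Z_{15}$ contain only integer spins. The endpoint must therefore be built from vertices 2, 4 and 6, or else retain a free local moment. In either case its entropy is at least $\frac12\ln2$. For a particle-hole symmetric band this excludes the fully screened singlet.

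The multichannel mapping predicts instead the Affleck–Ludwig fusion [17] of the free boundary with spin 3/2. Three steps of the recursion give

$$
N_{1/2}|1\rangle=|2\rangle,\qquad N_1|1\rangle=|3\rangle,\qquad \boxed{N_{3/2}|1\rangle=|4\rangle+|6\rangle}. \tag{18}
$$

That fixed point is thus the sum of two elementary ones. Its degeneracy splits accordingly, as $\sin\frac\pi3/\sin\frac\pi{12}=2\cos\frac\pi{12}+\sqrt2$. The operator contents are

$$
Z_{44}=[0]+[1]+[2]+2[3]+[4],\qquad Z_{66}=[0]+[2]+[3]+[5],\qquad Z_{46}=[1]+[2]+[3]+[4].
$$

Each current mode changes the spin by at most one. A singlet in $[f]$ with $f\ge1$ therefore has dimension at least $f+f(f+1)/12\ge7/6$. It follows that both components are stable under perturbations that preserve spin and isospin, and that tunneling between them is irrelevant. The only relevant perturbation of this kind is their energy difference, which has dimension zero. The multichannel fixed point is therefore a first-order transition between vertices 4 and 6, of the kind Hattori suggested.

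Moreover, $|4\rangle=N_{1/2}|5\rangle$. This is spin-1/2 fusion combined with a $\pi/2$ phase shift, which interchanges even and odd chain lengths. It is the spectrum described in note 27 of Ref. [11], and Eq. (18) explains how it arises from a spin-3/2 impurity.

Vertex 4 also survives a weak band asymmetry. Apart from potential scattering, the additional operators that could be relevant or marginal combine the isospin triplet, of dimension 1/2, with spin singlets in

$$
Z_{42}=[1]+2[2]+[3]+[4]+[5].
$$

All of these have dimension at least $5/3$.

We have not derived which of the allowed endpoints the ray $x=-11/14$ reaches. The numerical result of Ref. [9], as reported in Ref. [11], selects vertex 4, provided that no further transition occurs as $g\to0$. The starred entries in Table 1 depend on this identification. No other result does.

**Table 1.** Weak antiferromagnetic coupling, $j=S=3/2$.

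| Band | Final ray $d:q:o$ | Ground state | Residual entropy | $R(0)/R_U$ |
|---|---|---|---|---|
| $27\gamma^2>1$ | $1:\operatorname{sgn}\gamma:1$ | SU(4) singlet | $0$ | $1/2$ |
| $27\gamma^2<1$ | $14:0:-11$ | vertex 4 (\*) | $\ln(2\cos\frac\pi{12})$ (\*) | $\frac12+\sin\frac\pi{12}$ (\*) |

For weak ferromagnetic coupling, $\lambda$ tends to zero, so $t\to-\infty$ and all $w_n$ decay. The impurity becomes a free quartet, as in the ordinary ferromagnetic Kondo model, and the septuplet bound state of Ref. [5] does not form.

## IV. Conclusion

When both spins exceed 1/2, contact exchange in a finite band generates multipolar couplings. The highest multipole drives the system away from the multichannel Kondo model while perturbation theory is still valid. The exponent of the Kondo temperature then contains the power $g^{-L^2/(L^2+L-1)}$. We have derived this for every band asymmetry except the at most $L-1$ zeros of $\mathcal A_L$.

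For the spin-3/2 gas we obtained the coefficient of this term and the resistivity crossover in closed form. The flow reaches the SU(4) singlet for $|\gamma|>1/\sqrt{27}$. Below this threshold it follows a particle-hole symmetric ray on which a fully screened Fermi liquid is impossible. An analytic determination of the endpoint of that ray remains open.
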